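\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\GR}{\mathrm{G}(\C)}
\newcommand{\EXR}{\mathrm{EX}(\C)}
\newcommand{\ARR}{\mathrm{AR}(\C)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Auslander--Reiten relations over Gorenstein rings]{Auslander--Reiten relations over Gorenstein rings: a proof by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiramatsu proved that a complete Gorenstein isolated singularity has finite representation type when its Grothendieck group is presented by the Auslander--Reiten relations. We give a short proof that uses only free resolutions, the long exact sequence of Ext and the definition of an Auslander--Reiten sequence.
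\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a complete Cohen--Macaulay local ring of dimension $d$. By a module we mean a finitely generated $R$-module, and $\C$ stands for the category of maximal Cohen--Macaulay modules, including $0$. The ring $R$ has \emph{finite representation type} when $\C$ has finitely many indecomposable objects up to isomorphism.

Write $\GR$ for the free abelian group on the isomorphism classes of these indecomposables. By the Krull--Schmidt theorem, each $M\in\C$ has a class $[M]\in\GR$. The \emph{relation} of an exact sequence $0\to Z\to Y\to X\to 0$ in $\C$ is the element
\[
[X]+[Z]-[Y]\in\GR .
\]
These relations span a subgroup $\EXR$, and $\GR/\EXR$ is the Grothendieck group of $\C$. The relations of Auslander--Reiten (AR) sequences span a subgroup $\ARR\subseteq\EXR$. The two subgroups were compared by Butler and by Auslander and Reiten.

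\begin{theorem}[\cite{B81,AR86,Y90}]\label{butler}
Finite representation type implies $\EXR=\ARR$.
\end{theorem}

Our subject is Hiramatsu's converse for Gorenstein rings.

\begin{theorem}[{\cite[Theorem 1.2]{Hi17}}]\label{main}
Suppose that the complete local ring $R$ is a Gorenstein isolated singularity and that $\EXR=\ARR$. Then $R$ has finite representation type.
\end{theorem}

In \cite{Hi17} the field $k$ is algebraically closed. Kobayashi \cite{K17} removed this assumption, and we do not need it either.

The converse of Theorem \ref{butler} was conjectured by Auslander, and was known earlier for Artin algebras \cite{A84} and for complete domains of dimension one \cite{AR86}. Hiramatsu's proof has two ingredients. The first is a module that receives a nonzero stable morphism from every nonfree object of $\C$; this rests on Cohen--Macaulay approximation and the Auslander transpose. The second is Webb's length formula \cite{W18} for AR triangles in the stable category of $\C$. The later proofs of Kobayashi \cite{K17} and Haugland \cite{Ha22} both quote the first ingredient. For the second, Haugland argues directly with triangles, while Kobayashi uses a long exact sequence of stable Hom modules and the left adjoint of the syzygy functor. Enomoto \cite{E19} extends the theorem to Gorenstein orders by means of functor categories. The recent criteria in \cite{XZ26,ZZ26} concern Hom-finite categories, and $\C$ is Hom-finite only when $d=0$.

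We keep the counting strategy of \cite{A84,Hi17}, which is to evaluate a length function on one well-chosen relation. The simplification comes from measuring $\Ext_R^{d+1}(U,-)$ on a sequence taken from the free resolution of $k$. The first ingredient is then replaced by the dimension shift
\[
\Ext_R^{d+1}(U,\Omega^dk)\cong\Ext_R^1(U,k),
\]
and the second by lifting cocycles through an AR sequence. No approximation, transpose, stable category or functor category is needed, and neither is the existence theorem for AR sequences.

\section{Proof of Theorem \ref{main}}

From now on $R$ is Gorenstein. Put $M^*=\Hom_R(M,R)$, and let $\Omega^nM$ be the $n$th syzygy in the minimal free resolution of $M$, with $\Omega^0M=M$. We use three textbook facts; see \cite[\S\S 1.2, 1.3 and 3.3]{BH93}.
\begin{itemize}
\item[(a)] The minimal free resolution of a module is a direct summand of each of its free resolutions, and $\Omega^n$ commutes with finite direct sums.
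\item[(b)] The category $\C$ contains $\Omega^dk$ and is closed under syzygies. Its objects of finite projective dimension are free.
\item[(c)] If $M\in\C$, then $\Ext_R^i(M,R)=0$ for all $i>0$, $M^*\in\C$, and $M^{**}\cong M$.
\end{itemize}

\begin{definition}[{\cite[Chapter 2]{Y90}}]
A nonsplit exact sequence $0\to Z\to Y\to X\to0$ in $\C$ with indecomposable end terms is an \emph{AR sequence} if every morphism $W\to X$ in $\C$ other than a split epimorphism lifts to $Y$.
\end{definition}

One lemma is needed. Its proof uses the device of dualizing a resolution, familiar from Herzog's work \cite{He78}. Counterparts for stable Hom appear in \cite[\S2]{K17} and \cite[\S2]{Ha22}.

\begin{lemma}\label{lift}
Let $0\to Z\to Y\to X\to0$ be an AR sequence and let $n\ge0$. If $U\in\C$ is indecomposable and $U\not\cong(\Omega^n(X^*))^*$, then $\Ext_R^n(U,Y)\to\Ext_R^n(U,X)$ is surjective.
\end{lemma}

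\begin{proof}
An element of $\Ext_R^n(U,X)$ is represented by a map $\Omega^nU\to X$, and every such map lifts to $Y$ unless $X$ is a direct summand of $\Omega^nU$. Suppose that $X$ is such a summand. By (c), dualizing the minimal free resolution $F_\bullet$ of $U$ gives an exact sequence
\[
0\to U^*\to F_0^*\to\cdots\to F_{n-1}^*\to(\Omega^nU)^*\to0 ,
\]
so $\Omega^n(X^*)$ is a direct summand of $U^*$ by (a). Since the AR sequence does not split, neither $X$ nor $X^*$ is free, so $\Omega^n(X^*)\ne0$ by (b). As $U^*$ is indecomposable, we get $U^*\cong\Omega^n(X^*)$, contrary to the hypothesis on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The minimal free resolution of $k$ provides an exact sequence $0\to\Omega^{d+1}k\to F\to\Omega^dk\to0$ in $\C$ with $F$ free. By hypothesis there are AR sequences $0\to Z_i\to Y_i\to X_i\to0$ and integers $a_i$ such that
\begin{equation}\label{relation}
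[\Omega^dk]+[\Omega^{d+1}k]-[F]=\sum_{i=1}^r a_i\bigl([X_i]+[Z_i]-[Y_i]\bigr).
\end{equation}
Let $U\in\C$ be an indecomposable module isomorphic to none of the $2r$ modules $(\Omega^n(X_i^*))^*$ with $1\le i\le r$ and $n\in\{d,d+1\}$. It suffices to show that $U$ is free.

Put $T=\Ext_R^{d+1}(U,-)$. By Lemma \ref{lift} for $n=d$ and $n=d+1$, the long exact sequence of Ext yields an exact sequence
\[
0\to T(Z_i)\to T(Y_i)\to T(X_i)\to0
\]
for each $i$. For every prime $\p\ne\m$ the ring $R_\p$ is regular, so $U_\p$ is free. Hence $T$ takes values of finite length, and $[M]\mapsto\length T(M)$ is a homomorphism $\GR\to\Z$ that kills the right side of \eqref{relation}. Therefore
\[
\length T(\Omega^dk)+\length T(\Omega^{d+1}k)=\length T(F)=0,
\]
the last equality by (c). Thus $T(\Omega^dk)=0$. Using (c) again to shift along the resolution of $k$, we obtain
\[
\Ext_R^1(U,k)\cong\Ext_R^2(U,\Omega k)\cong\cdots\cong\Ext_R^{d+1}(U,\Omega^dk)=0 .
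\]
So the first Betti number of $U$ is zero, and $U$ is free.
\end{proof}

\begin{remark}
The proof shows that $\C$ has at most $2r+1$ indecomposables. It needs only that some nonzero multiple of the left side of \eqref{relation} lies in $\ARR$. In particular it covers the hypothesis $\EXR\otimes\mathbb Q=\ARR\otimes\mathbb Q$ considered in \cite{K17}.
\end{remark}

\begin{remark}
With one further citation, the same proof gives Theorem \ref{main} for every complete Gorenstein local ring. The isolated singularity hypothesis served only to make lengths finite. By a theorem of Auslander \cite[Theorem 3.4]{Y90}, the right end of any AR sequence in $\C$ is free at all primes $\p\ne\m$. The $R$-dual of an AR sequence is an AR sequence, so the same holds for the left end, and hence for the middle term. It also holds for the syzygies of $k$. Thus all terms of \eqref{relation} lie in the subgroup of $\GR$ spanned by the indecomposables that are free at all $\p\ne\m$. For such a module $M$, the vanishing of $T(R)$ gives $T(M)_\p=0$ for $\p\ne\m$. So $\length T(-)$ is defined on this subgroup, which is all that the proof requires.
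\end{remark}

\end{document}
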